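\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\nin}{n^{\rm in}}
\newcommand{\eps}{\epsilon}
\newcommand{\Ld}{\mathcal{L}_d}
\newcommand{\ub}{\bar u}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\step}[2]{\smallskip\noindent #1.~(#2.)}

\begin{document}

\title[Sharp Rates for the Kompaneets Equation]
{Sharp Rates of Equilibration \\ for the Kompaneets Equation and Its Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Solutions of the Kompaneets equation, and of a model for it studied by
Levermore, Liu and Pego, are known to approach a Bose-Einstein
equilibrium, possibly after losing photons to a condensate. We find the
rate of approach for every initial state with finite photon number. The
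basin of the maximal (Planck) equilibrium is closed and convex. In its
interior all solutions share one expansion, whose leading term has order
$1/t$. On its boundary the $L^1$ distance to equilibrium is
$O(t^{-3/2}e^{-t/4})$. Outside it the convergence is exponential, and for
the Kompaneets equation the exponent is an eigenvalue between $1/4$ and
$2$. These rates are attained. The proofs use the equation for the
cumulative photon number, explicit barriers, and an invariant cone.
\end{abstract}

\maketitle

\section{Introduction}

Consider radiation that exchanges energy by Compton scattering with a
uniform, nonrelativistic plasma held at a fixed temperature. The
occupation number $f(x,t)$ of photons with scaled energy $x>0$ then obeys
the \emph{Kompaneets equation} \cite{K57}
\[
 \partial_t f=x^{-2}\partial_x\big[x^4(\partial_xf+f+f^2)\big].
\]
Levermore, Liu and Pego \cite{LLP} studied a \emph{model} in which the
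term $f$ is removed from the flux and $x$ is confined to $(0,1)$. In terms
of the density $n=x^2f$, both problems take the form
\begin{equation}\label{eq}
 n_t=J_x,\qquad J=x^2n_x+(\theta x^2-2x)n+n^2,\qquad 0<x<R,
\end{equation}
with $J=0$ at $x=R$ and no condition at $x=0$. Here
$(\theta,R)=(1,\infty)$ for the Kompaneets equation and $(\theta,R)=(0,1)$
for the model. We treat the two together. Subscripts $t,x,y$ denote
partial derivatives.

\subsection{Equilibria and Photon Loss}
The nonzero equilibria are
\[
 n_\mu=\frac{x^2}{e^{x+\mu}-1}\quad(\theta=1),\qquad
 n_\mu=\frac{x^2}{x+\mu}\quad(\theta=0),\qquad \mu\ge0.
\]
The photon number $N[n]=\int_0^Rn\,dx$ of a solution can decrease, because
the flux at $x=0$ equals $n(0,t)^2$ and need not vanish. The lost photons
are regarded as a Bose-Einstein condensate.

The large-time theorem of \cite{LLP} says that each nonzero solution of the
model converges in $L^1$ to some $n_\mu$. Ballew, Iyer, Levermore, Liu and
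Pego \cite{BILLP} proved the same for the Kompaneets equation. Both proofs
rest on LaSalle's invariance principle. For model solutions lying above
$n_0$, the bound $|n-n_0|\le t^{-1}+2t^{-1/2}$ is given in \cite{LLP}.
Estimates on the speed of convergence, notably one in terms of the entropy,
appear in \cite{BILLP}. To our knowledge, no explicit rate valid for all
solutions has been obtained for either equation.

\subsection{Present Investigation}
We show that every solution falls into one of three regimes, and we find the
rate in each. Put
\[
 \phi_\mu=-\partial_\mu n_\mu,\qquad \phi=\phi_0,\qquad \kappa=\int_0^R\phi\,dx.
\]
Thus $\phi=x^2e^x/(e^x-1)^2$ and $\kappa=\pi^2/3$ for the Kompaneets
equation, while $\phi=1$ and $\kappa=1$ for the model.

The slowest regime is easy to guess. A state $n_0+\eps\phi$ carries
$\kappa\eps$ excess photons and loses them at the rate $\eps^2$, which
suggests $\eps\sim\kappa/t$. We prove that this happens precisely for data
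in the interior of the basin of $n_0$. For such solutions of the Kompaneets
equation,
\[
 n(0,t)\sim\frac{\pi^2}{3t},\qquad N[n(t)]-2\zeta(3)\sim\frac{\pi^4}{9t}.
\]
All other solutions converge exponentially fast. On the boundary of the
basin the $L^1$ rate is that of the linearized equation. The rate in
$L^\infty$ is slower there: its exponent $3-2\sqrt2$ is set by a nonlinear
layer that shrinks toward $x=0$.

\subsection{Literature on Related Problems}
Existence and uniqueness for the Kompaneets equation, and examples of
photon loss in finite time, are due to Escobedo, Herrero and Vel\'azquez
\cite{EHV}. A model without diffusion is analyzed in \cite{BIP}. The
rarefaction-wave barrier and the one-sided slope bound in
Section~\ref{s:tools} are local versions of estimates from
\cite{LLP,BILLP}. Comparison of cumulative distributions is an established
tool for bosonic Fokker-Planck equations; see \cite{CHR} and its
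references. The numbers $2$ and $9/4$ that appear below are familiar from
the spectrum of the Kompaneets equation without its quadratic term
\cite{K57,Be}. Decay like $t^{-3/2}$ for subcritical Schr\"odinger
semigroups in one dimension is also classical; see \cite{Mu}.

\subsection{Plan of the Paper}
Section~\ref{s:results} contains the precise statements, and
Section~\ref{s:tools} the basic estimates. Limits with $\mu>0$ are treated
in Section~\ref{s:sub}. In Section~\ref{s:super} we prove an alternative
for $\mu=0$ and analyze its slow branch, leaving the fast branch to
Section~\ref{s:crit}. Optimality and a uniform rate are established in
Section~\ref{s:opt}, and the basin of $n_0$ is described in
Section~\ref{s:basin}. A linear decay estimate is proved in the Appendix.

\section{Main results}\label{s:results}

\subsection{The Initial-Value Problem}
Let $L^1_+$ be the cone of nonnegative integrable functions on $(0,R)$. Let
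$\mathcal X$ consist of its bounded elements that, when $R=\infty$, also
satisfy $x^2n\to0$ as $x\to\infty$. We use the following facts, taken from
\cite[\S2]{LLP} for the model and from \cite{EHV} and \cite[\S2]{BILLP} for
the Kompaneets equation.
\begin{itemize}
\item[(P1)] Each $\nin\in\mathcal X$ determines a unique solution
$n\in C([0,\infty);L^1_+)$. For $t>0$ it is classical (up to $x=1$ if
$R=1$), lies in $\mathcal X$, and is bounded locally uniformly in time. If
$R=\infty$, then $\int_s^t|J(x,\tau)|\,d\tau\to0$ as $x\to\infty$ for
$0<s<t$. If $R=1$, then $n\le x+(1-x)/t+2/\sqrt t$.
\item[(P2)] The flow preserves order and does not increase $L^1$ distances.
\item[(P3)] For $t>0$ the limit $n(0,t)=n(0^+,t)$ exists, and
$N[n(t)]=N[n(s)]-\int_s^tn(0,\tau)^2d\tau$ for $0<s<t$.
\item[(P4)] If $\nin\ne0$, then $n(t)\to n_\mu$ in $L^1$ for some
$\mu\in[0,\infty)$.
\end{itemize}
By (P2) the flow extends continuously to $L^1_+$, and \emph{solution} will
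refer to this extension. Lemma~\ref{l:reg} shows that $n(t)\in\mathcal X$
for all $t>0$, so these properties remain valid. The model solutions of
\cite{LLP} whose data have only a finite moment also enter $\mathcal X$
immediately, so Theorems~\ref{t:main} and~\ref{t:unif} cover them too.

\subsection{The Linearized Operator}
Write $y=\log x$ and define
\begin{equation}\label{H}
 H_\mu=-\partial_y^2+V_\mu,\qquad
 V_\mu=\frac94-q+\frac{\theta x^2}4,\qquad q=\theta x+\frac{2n_\mu}x .
\end{equation}
This operator acts in $L^2((-\infty,\log R),dy)$, with a Dirichlet
condition at $y=0$ for the model. Let $\lambda_\mu$ be the bottom of its
spectrum.

\begin{lem}\label{l:spec}
We have $\lambda_0=\frac14$. For $\mu>0$ we have
$\frac14<\lambda_\mu\le\frac94$, and $\lambda_\mu$ is a simple isolated
eigenvalue whenever $\lambda_\mu<\frac94$. For the Kompaneets equation,
$\lambda_\mu<2$ for every $\mu$.
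\end{lem}

If $\mu>0$ and $\lambda_\mu<\frac94$, let $\psi_\mu$ be the positive
eigenfunction of norm one. Let $\psi_0$ be the positive solution of
$H_0\psi_0=\frac14\psi_0$ that vanishes at $y=\log R$ and satisfies
$\psi_0\sim|y|$ as $y\to-\infty$. Put
\[
 \Psi_\mu(x)=\sqrt{x\phi_\mu(x)}\,\psi_\mu(\log x).
\]
For the model, $\Psi_0=\sqrt x\log(1/x)$.

\subsection{Rates of Convergence}

\begin{thm}[Three regimes]\label{t:main}
Let $n$ be the solution with nonzero data $\nin\in L^1_+$, and let $n_\mu$
be its limit. Exactly one of the following holds as $t\to\infty$.
\begin{itemize}
\item[(i)] (Subcritical.) $\mu>0$ and $n(0,t)=O(e^{-2t})$. If
$\lambda_\mu<2$, as is always the case for the Kompaneets equation, then
for some $a\in\R$,
\[
 e^{\lambda_\mu t}(n-n_\mu)\to-a\Psi_\mu'\quad\text{in }L^1\cap L^\infty .
\]
For the model, $\|n-n_\mu\|_\infty$ is $O(e^{-2t})$ if $\lambda_\mu>2$, and
is $O(te^{-2t})$ if $\lambda_\mu=2$.
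\item[(ii)] (Critical.) $\mu=0$ and, for some $a\in\R$,
\[
 t^{3/2}e^{t/4}(n-n_0)\to-a\Psi_0'\quad\text{in }L^1,\qquad
 \|n-n_0\|_\infty=O\big(e^{-(3-2\sqrt2)t}\big).
\]
\item[(iii)] (Supercritical.) $\mu=0$ and, uniformly for $0<x<R$,
\[
 \frac{n(x,t)-n_0(x)}{\kappa\,\phi(x)}
 =\frac1t-\frac{\log^2t}{t^2}+O\Big(\frac{\log t}{t^2}\Big).
\]
\end{itemize}
\end{thm}

The rates in (i) and (ii) are attained by any state obtained from an
equilibrium by moving photons to higher energies.

\begin{thm}[Optimality]\label{t:opt}
Let $\mu\ge0$, and suppose $\nin\in L^1_+$ satisfies $\nin\ne n_\mu$,
$N[\nin]=N[n_\mu]$, and $\int_x^R(\nin-n_\mu)\ge0$ for all $x$. Then no
photons are lost and $n\to n_\mu$. If $\mu>0$ and $\lambda_\mu<2$, then
$a>0$. If $\mu=0$, then $n$ is critical, $a>0$, and the exponent
$3-2\sqrt2$ cannot be increased.
\end{thm}

The constants in Theorem~\ref{t:main} depend on the solution. The slowest
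rate, however, holds uniformly.

\begin{thm}[Uniform rate]\label{t:unif}
Every nonzero solution satisfies $\|n(t)-n_\mu\|_1\le C/t$ for $t\ge1$. For
the model $C$ is an absolute constant. For the Kompaneets equation it
depends only on an upper bound for $N[\nin]$.
\end{thm}

\subsection{The Basin of the Maximal Equilibrium}
Let $N_\infty(\nin)=\lim_{t\to\infty}N[n(t)]$, and let
$\mathcal B\subset L^1_+$ be the set of data whose solutions tend to $n_0$.
We apply the names of the three regimes to data as well as to solutions.

\begin{thm}[Selection of the regime]\label{t:basin}
\leavevmode
\begin{itemize}
\item[(i)] (Convexity.) The functional $N_\infty$ is concave, and
$\mathcal B$ is closed and convex. Moreover
\begin{equation}\label{loss}
 N[\nin]-N_\infty(\nin)\le\sup_{0<x<R}\int_0^x(\nin-n_0).
\end{equation}
\item[(ii)] (Sharp threshold.) Let $\nin$ be critical and let
$\tilde n^{\rm in}\in L^1_+$ differ from $\nin$ and from $0$. If
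$\tilde n^{\rm in}\ge\nin$, then $\tilde n^{\rm in}$ is supercritical. If
$\tilde n^{\rm in}\le\nin$, then it is subcritical.
\item[(iii)] (Interior and boundary.) Relative to $L^1_+$, the interior of
$\mathcal B$ is the set of supercritical data, and its boundary is the set
of critical data.
\item[(iv)] (A criterion.) If $\int_x^R(\nin-n_0)\ge0$ for all $x$, then
$\nin$ is critical when $N[\nin]=N[n_0]$ and supercritical when
$N[\nin]>N[n_0]$.
\end{itemize}
\end{thm}

\begin{rem}
The bound \eqref{loss} improves the bound $\int(\nin-n_0)_+$ of
\cite{BILLP}, and (iv) weakens the condition $\nin\ge n_0$ under which
\cite{LLP,BILLP} show that $\mu=0$. We do not obtain a closed formula for
$\mu$ in terms of general data.
\end{rem}

\begin{rem}
For the model with $\lambda_\mu>2$, the bound $O(e^{-2t})$ is attained
whenever a condensate forms, because then $n(0,t)\ge ce^{-2t}$ by
\cite[\S5.2]{LLP}. We have not shown that the factor $t$ is needed when
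$\lambda_\mu=2$.
\end{rem}

\section{Comparison and smoothing estimates}\label{s:tools}

Unless stated otherwise, positive constants $c,C$ may depend on the
solution but not on $x$ or $t$. For a drift $d(x,t)$ we write
$\Ld=x^2\partial_x^2+d\,\partial_x$. Equation \eqref{eq} reads
\begin{equation}\label{neq}
 n_t=\Ld n+(2\theta x-2)n,\qquad d=\theta x^2+2n .
\end{equation}

\subsection{The cumulative photon number}
Put $m(x,t)=\int_x^Rn(x',t)\,dx'$. This function is continuous up to $t=0$
and tends to zero as $x\to R$, locally uniformly in $t$. By (P1),
\begin{equation}\label{meq}
 m_t=-J=x^2m_{xx}+(\theta x^2-2x)m_x-m_x^2 .
\end{equation}
For two solutions $n$ and $\tilde n$, the difference $Z=m-\tilde m$
therefore solves
\begin{equation}\label{Zeq}
 Z_t=\Ld Z,\qquad d=\theta x^2-2x+n+\tilde n .
\end{equation}
The following maximum principle needs no condition at $x=0$.

\begin{lem}\label{l:max}
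Let $0<X\le\infty$ and $K\ge0$. Let $z$ be continuous and bounded above on
$(0,X)\times[t_0,t_1]$, and $C^{2,1}$ for $t>t_0$. Suppose $d\ge-Kx$, and
$z_t\le\Ld z+Kz$ wherever $z>0$. If $z(\cdot,t_0)\le0$ and
$\limsup_{x\to X}\sup_tz\le0$, then $z\le0$.
\end{lem}

\begin{proof}
For $\eps>0$ the function $\eps e^{(2K+3)t}(1+1/x)$ is a strict
supersolution. It exceeds $z$ initially and near both ends of the interval.
A first point of contact would be interior and have $z>0$, which is
impossible. Now let $\eps\to0$.
\end{proof}

Applied to \eqref{Zeq}, this gives
\begin{equation}\label{mcomp}
 \sup_x\,(m-\tilde m)(x,t)\le\sup_x\,(m-\tilde m)(x,0).
\end{equation}

\subsection{Smoothing}
We recall a standard consequence of the local boundedness and local
$W^{2,1}_p$ estimates \cite[Chs.~III, IV]{LSU}. Suppose
$z_t=A(y)z_{yy}+Bz_y+f$ in $Q=(-1,1)\times(-1,0]$, where $K^{-1}\le A\le K$
and $|A'|,|B|\le K$. Then
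\begin{equation}\label{std}
 \|z(\cdot,0)\|_{C^{1,1/2}[-1/2,1/2]}\le C_K\big(\|z\|_{L^2(Q)}+\|f\|_{L^\infty(Q)}\big).
\end{equation}
The same estimate holds up to a lateral side on which $z=0$. We use
\eqref{std} on boxes of fixed size, and also in two rescaled forms. For
large $x$ we use the \emph{thin box} $[x-1,x+1]\times[t-x^{-2},t]$, with
time rescaled by $x^2$. For small $x$ we use the variable $\log x$, which
gives
\begin{equation}\label{grad}
 x|Z_x(x,t)|\le C_K\sup_{[x/2,2x]\times[t-1,t]}|Z|
\end{equation}
whenever $Z_t=\Ld Z$ and $|d|\le Kx$ on that box.

\begin{lem}\label{l:smooth}
Let $0<x_0\le\frac12$ and $0<\tau\le1$. Suppose $Z_t=\Ld Z+f$ on
$[x_0/2,R)\times[t-\tau,t]$, where $0\le d-\theta x^2+2x\le K$, and $Z\to0$
uniformly as $x\to R$. Suppose $|f|\le A\phi$, and that at each time the
$L^2$ norm of $Z$ on each subinterval of length at most one is at most $A$.
Then
\[
 |Z_x(x,t)|\le CA\,\phi(x)\qquad\text{for }x_0\le x<R,
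\]
where $C$ depends only on $K$, $x_0$ and $\tau$.
\end{lem}

\begin{proof}
Take $A=1$. On bounded sets of $x$ the claim follows from \eqref{std}, so
let $R=\infty$. Shift time so that the time interval is $[-\tau/2,\tau/2]$.
By \eqref{std} on thin boxes, $|Z|\le C$ for $x\ge x_0$ and
$0\le t\le\tau/2$. With $\ell=12/t$, define
\[
 P=e^{-S},\qquad S=x-2\log x+\ell^2/x-3\ell,\qquad\text{for }x\ge2\ell,\ 0<t\le\tau/2 .
\]
In this region $S_x\ge\frac23$, $S_{xx}>0$, $d-x^2S_x\ge\ell^2$, and
$-S_t\ge3\ell'=-\ell^2/4$. Hence
\[
 \frac{P_t-\Ld P}{P}=-S_t+x^2S_{xx}+S_x(d-x^2S_x)\ge\frac{\ell^2}4\ge36 .
\]
Also $P\ge x^2e^{-x}\ge\phi/2$ in the region, and $P\ge1$ at $x=2\ell$. The
region recedes to infinity as $t\to0$, and $Z$ vanishes there. So the
maximum principle gives $|Z|\le CP$. In particular $|Z|\le Cx^2e^{-x}$ for
$x\ge96/\tau$ and $\tau/4\le t\le\tau/2$. One more use of \eqref{std} on
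thin boxes finishes the proof.
\end{proof}

\begin{lem}\label{l:reg}
If $N[\nin]\le N_0$ and $0<\tau\le1$, then $n\le C\phi$ for $t\ge\tau$,
where $C$ depends only on $N_0$ and $\tau$.
\end{lem}

\begin{proof}
For the model this is part of (P1). Let $\theta=1$. By density we may
assume $\nin\in\mathcal X$. Put $k=m/x^2\le N_0/x^2$ and
$\Theta=1-e^{-k}$. This substitution removes the quadratic gradient term
from \eqref{meq}, leaving
\[
 \Theta_t=x^2\Theta_{xx}+(x^2+2x-4xk)\Theta_x+(2x-2-4k)ke^{-k}.
\]
By \eqref{std}, $|\Theta_x|\le Cx^{-2}$ for $x\ge\frac12$ and $t\ge\tau/3$.
Hence $n=-x^2e^k\Theta_x-2xk\le C$ there.

On $(0,\frac12]$ put $z=n-C-(1-x)/s$, where $s=t-\tau/3$. Then $z<0$ for
small $s>0$. Wherever $z>0$, \eqref{neq} gives
$z_t-\Ld z\le(1-x)/s^2-2n/s<0$. By Lemma~\ref{l:max}, $z\le0$, so $n$ is
uniformly bounded for $t\ge2\tau/3$. Finally, apply Lemma~\ref{l:smooth} to
$Z=m$, which solves \eqref{Zeq} with $\tilde n=0$.
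\end{proof}

\begin{lem}[Oleinik-type inequality]\label{l:ol}
We have $n_x\ge-C$ on $(0,\frac12]\times[2,\infty)$.
\end{lem}

\begin{proof}
Solutions are smooth in the interior, and $p=n_x$ satisfies
\[
 p_t=x^2p_{xx}+(2x+\theta x^2+2n)p_x+2p^2+(4\theta x-2)p+2\theta n .
\]
Applying \eqref{std} to \eqref{neq} on boxes of size $x^2\times x^2$ gives
$|p|\le C/x^2$ for $x\le\frac12$ and $t\ge1$. Let
$\underline p=-A-(t-1)^{-1}-\eps x^{-3}$, where $A\ge3$ bounds
$|p(\frac12,t)|$. Then $\underline p<p$ near $t=1$, near $x=0$, and at
$x=\frac12$. At a first point of contact we would have
\[
 (t-1)^{-2}\ge p_t\ge-12\eps x^{-3}+2\underline p^2\ge2(t-1)^{-2},
\]
which is false. Let $\eps\to0$.
\end{proof}

\subsection{Deviation from equilibrium}
Suppose $n\to n_\mu$, and put
\[
 w=n-n_\mu,\qquad M=\int_x^Rw,\qquad b=\theta x^2-2x+2n_\mu,\qquad L=\mathcal L_b .
\]
By \eqref{Zeq} and (P3),
\begin{equation}\label{Meq}
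 M_t=LM-w^2=\mathcal L_{b+w}M,\qquad M(0,t)=\int_t^\infty n(0,s)^2\,ds .
\end{equation}
Lemmas~\ref{l:smooth} and~\ref{l:reg} and (P2) show that for each $x_0>0$,
\begin{equation}\label{far}
 \sup_{x\ge x_0}|w(x,t)|/\phi(x)\le C\|w(t-1)\|_1\to0 .
\end{equation}

The flux of $n_\mu$ vanishes, which means that
$q_y=q-\frac12(q^2-\theta x^2)$. Differentiating the flux in $\mu$ gives
$b=-x^2\phi_\mu'/\phi_\mu$. Put $\rho=\sqrt{x\phi_\mu}$. Then
$L=\partial_y^2+(q-3)\partial_y$ and $\rho_y/\rho=(3-q)/2$. Since
$\frac14(q-3)^2+\frac12q_y=V_\mu$, we obtain
\begin{equation}\label{conj}
 L(\rho f)=-\rho H_\mu f .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{l:spec}]
For the model, $V_0=\frac14$. For the Kompaneets equation
$q=x\coth\frac{x+\mu}2$, and $2\le x\coth\frac x2\le2+x^2/6$. In both cases
\begin{equation}\label{V}
 \theta x^2/12\le V_0-\tfrac14\le\theta x^2/4,\qquad V_\mu>V_0\quad\text{for }\mu>0 .
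\end{equation}
Hence $\lambda_0=\frac14$. For $\mu>0$ we have $V_\mu\to\frac94$ as
$y\to-\infty$, so the essential spectrum is $[\frac94,\infty)$. Any spectrum
below it consists of simple isolated eigenvalues, and these exceed $\frac14$
by \eqref{V}. If $\theta=1$, then $V_\mu<V_\infty:=\frac94-x+x^2/4$. The
function $f=x^{1/2}e^{-x/2}$ satisfies $-f_{yy}+V_\infty f=2f$, so its
Rayleigh quotient for $H_\mu$ is less than $2$.
\end{proof}

To use \eqref{conj} we cut $M$ off near the origin. Let $\chi$ be smooth,
with $0\le\chi\le1$, $\chi=0$ on $(0,1]$ and $\chi=1$ on $[2,\infty)$. For
$\beta>0$ and large $t$, define
\begin{equation}\label{F}
 \xi=e^{-\beta t},\qquad F=\chi(x/\xi)\,M/\rho .
\end{equation}
Then
\begin{equation}\label{Feq}
 F_t+H_\mu F=g/\rho,\qquad g=-\chi(x/\xi)w^2+g_1,\qquad
 |g_1|\le C(|M|+\xi|w|)\,\mathbf 1_{[\xi,2\xi]}(x).
\end{equation}
If $R=\infty$, Lemma~\ref{l:reg} shows that $F$, $F_y$ and $g/\rho$ are
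$O(x^{3/2}e^{-x/2})$ for large $x$. So the energy identity and Duhamel's
formula apply to \eqref{Feq}. We write $\|\cdot\|$ and $\ip{\cdot,\cdot}$
for the norm and pairing of $L^2(dy)$.

\section{Subcritical solutions}\label{s:sub}

Here we prove that part (i) of Theorem~\ref{t:main} holds whenever
$\mu>0$. Write $\lambda=\lambda_\mu$. Near $x=0$ we have $n_\mu=O(x^2)$,
$\rho\asymp x^{3/2}$, and $b'\le-2+C_1x$.

\step{1}{Decay at the origin}
Fix $0<\eps<\frac18$, and choose $x_0\le\eps$ so that $n_\mu<\eps x$ on
$(0,x_0]$. By \eqref{far}, $n(x_0,t)\le\eps x_0$ for large $t$. Let
$z=n-A-\eps x$, where $A=Ce^{-(2-4\eps)t}$ and $C$ is large. Wherever $z>0$
and $x\le x_0$, \eqref{neq} gives
\[
 z_t-\Ld z\le\eps x^2-(2-4\eps)(n-A)\le0 .
\]
By Lemma~\ref{l:max} and \eqref{far}, for large $t$,
\begin{equation}\label{s1}
 n\le A+\eps x\ \text{ on }(0,x_0],\qquad |w|\le A+\eps x\ \text{ on }(0,R).
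\end{equation}

\step{2}{Some exponential rate}
We say that \emph{rate $\gamma$ holds} if
$\|M(t)\|_{L^2(x_0,R)}=O(e^{-\gamma t})$ for every $x_0>0$. Since $x\rho^2$
is bounded, this is so if $\|F\|=O(e^{-\gamma t})$ for some $\beta$.

Take $\beta=1$. For large $t$, \eqref{s1} and \eqref{Meq} give
$|w|\le2\eps x$ for $x\ge\xi$, and $|M|\le C\xi^2$ on $[\xi,2\xi]$. Writing
$-w^2=wM_x$, we find
\[
 \frac g\rho=\frac wx\Big(F_y+\frac{3-q}2F\Big)+g_2,\qquad \|g_2\|\le C\xi^{1/2}.
\]
Let $E=\int(F_y^2+V_\mu F^2)\,dy\ge\frac14\|F\|^2$. By \eqref{V} and the
bound $|3-q|\le3+\theta x$, the pairing of the first term with $F$ is at
most $C_2\eps E$, where $C_2$ is absolute. For small $\eps$, therefore,
\[
 \tfrac12\tfrac d{dt}\|F\|^2\le-\tfrac18\|F\|^2+Ce^{-t/2}\|F\| .
\]
So rate $\frac18$ holds.

\step{3}{Pointwise bounds}
We claim that if rate $\gamma\in(0,2)$ holds, then for large $t$,
\begin{equation}\label{s3}
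 |w|\le C\big(e^{-2t}+\min\{x,1\}e^{-\gamma t}\big)\phi .
\end{equation}
For $x\ge x_0$ this follows from Lemma~\ref{l:smooth}. On $(0,x_0]$ we use
the equation $w_t=\Ld w+b'w$, where
$0\le d=\theta x^2+2n\le3\eps x+2A$. The function
$\bar w=e^{-2t}(2-e^{-\gamma t/2})+xe^{-\gamma t}$ satisfies
\begin{align*}
 \bar w_t-\Ld\bar w-b'\bar w
 \ge{}&\big[\tfrac\gamma2e^{-(2+\gamma/2)t}-2Ae^{-\gamma t}\big]\\
 &+x\big[(2-\gamma-3\eps-C_1\eps)e^{-\gamma t}-2C_1e^{-2t}\big].
\end{align*}
Both brackets are positive for large $t$ if $4\eps<\gamma/2$ and
$(3+C_1)\eps<2-\gamma$. Lemma~\ref{l:max}, applied to $\pm w-C\bar w$, proves
\eqref{s3}. In particular $n(0,t)=O(e^{-2t})$ and $M(0,t)=O(e^{-4t})$.

\step{4}{Improving the rate}
Suppose rate $\gamma\in(0,2)$ holds, and take $\beta=2-\gamma$. By
\eqref{s3}, $|w|\le C\min\{x,1\}\phi\,e^{-\gamma t}$ for $x\ge\xi$, and
$|g_1|\le C\xi e^{-2t}$. Hence
\[
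 \|g/\rho\|\le C(e^{-2\gamma t}+\xi^{-1/2}e^{-2t})\le Ce^{-\gamma^*t},
 \qquad\gamma^*=\min\{2\gamma,1+\gamma/2\}>\gamma .
\]
By Duhamel's formula, every rate $\gamma'<\gamma^*$ with $\gamma'\le\lambda$
holds. Iterating, we obtain every rate below $\min\{\lambda,2\}$.

Suppose $\lambda<2$, and choose $\gamma<\lambda$ with $\gamma^*>\lambda$.
Because $\lambda$ is a simple isolated eigenvalue, Duhamel's formula yields
$a\in\R$ and $\delta>0$ such that
\begin{equation}\label{a1}
 e^{\lambda t}F\to a\psi_\mu\ \text{ in }L^2(dy),\qquad
 e^{\lambda t}\ip{F,\psi_\mu}=a+O(e^{-\delta t}).
\end{equation}
By \eqref{std} and compactness, $e^{\lambda t}M\to a\Psi_\mu$ locally in
$C^1$, up to $x=1$ for the model. So $e^{\lambda t}w\to-a\Psi_\mu'$ locally
uniformly. Now \eqref{s3} holds with $\gamma=\lambda$, and this upgrades the
convergence to $L^1\cap L^\infty$.

\step{5}{The model with $\lambda\ge2$}
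Let $\psi$ solve $-\psi_{yy}+V_\mu\psi=\lambda\psi$ with $\psi(0)=0$ and
$\psi_y(0)=-1$. Since $\lambda$ is the bottom of the spectrum, $\psi>0$ for
$y<0$. Since $V_\mu=\frac94+O(e^y)$ and $\lambda\ge2$, we have
$\psi=O(e^{-y/2})$. Thus $\Psi=\rho\psi$ satisfies $L\Psi=-\lambda\Psi$ and
$0<\Psi\le Cx$ on $(0,1)$.

Choose a smooth $h>0$ on $(0,1]$ with $h=x+x^{3/2}$ near $0$ and with
$h''(1)$ very negative. Near $0$ we have
$(L+2)h=-\frac14x^{3/2}+O(x^2)$. So $(L+2)h\le0$ near both ends, and
$(L+2)h\le K\Psi$ for some $K>0$. Let $B'+(\lambda-2)B=2K$ with $B(0)=0$,
and put
\[
 \bar M=e^{-2t}\big[(2-e^{-t/2})h+B(t)\Psi\big].
\]
Then $\bar M_t-L\bar M\ge\frac12e^{-5t/2}h$. By \eqref{s3} with
$\gamma=\frac74$, we have $w^2\le Cxe^{-5t/2}$ for $x\ge e^{-t}$, and
$|M|\le Cxe^{-2t}$ at $x=e^{-t}$. The maximum principle gives
$|M|\le C\bar M\le C(1+B)xe^{-2t}$ for $x\ge e^{-t}$. It follows that
$|w|\le C(1+B)e^{-2t}$: use \eqref{s3} for $x\le6e^{-t}$, \eqref{grad} for
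$6e^{-t}\le x\le\frac12$, and Lemma~\ref{l:smooth} for $x\ge\frac12$.
Finally, $B$ is bounded if $\lambda>2$, and $B=2Kt$ if $\lambda=2$. \qed

\section{Supercritical solutions}\label{s:super}

In this section and the next, $\mu=0$. We use the elementary facts
\[
 \phi(0)=1,\qquad 0\le-\phi'/\phi=b/x^2\le\min\{x,1\},\qquad n_0\le\min\{x,\phi\}.
\]
Put $u=w/\phi$, which is bounded for $t\ge1$ by Lemma~\ref{l:reg}. Then
$J=x^2\phi u_x+\phi^2u^2$, and
\begin{equation}\label{ueq}
 u_t=\Ld u+2\phi'u^2,\qquad d=2x-b+2\phi u\ge-b .
\end{equation}
We split $u$ into its weighted mean $\ub$ and a remainder $v$, setting
\[
 \ub=\frac{M(0,t)}\kappa,\qquad v=u-\ub,\qquad
 Y^2=\int_0^R\phi v^2dx,\qquad D=\int_0^Rx^2\phi v_x^2\,dx .
\]
Write $u_0=n(0,t)\ge0$ and $v_0=u_0-\ub$. Then $\int\phi v\,dx=0$. By
\eqref{Meq}, $\ub$ is nonincreasing, tends to zero, and satisfies
\begin{equation}\label{ubar}
 \kappa\ub'=-u_0^2\qquad\text{for a.e.\ }t .
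\end{equation}

\subsection{An invariant cone}

\begin{lem}\label{l:energy}
We have $Y^2\le4D$. Moreover $Y^2$ is locally absolutely continuous, and for
each $\delta\in(0,1)$ and almost every large $t$,
\begin{equation}\label{energy}
 \tfrac12(Y^2)'+(1-\delta)D+\tfrac13\ub v_0^2\le C_\delta\ub^4 .
\end{equation}
\end{lem}

\begin{proof}
Let $G=\int_x^R\phi v$ and $f=G/\rho$. Since $v$ is bounded and has mean
zero, $|G|\le C\min\{x,\int_x^R\phi\}$. Integrating by parts and using
\eqref{V}, we get
\[
 Y^2=\int\frac{G_x^2}\phi\,dx=\int(f_y^2+V_0f^2)\,dy\ge\frac14\int\frac{G^2}{x^2\phi}\,dx .
\]
Hence $Y^2=\int Gv_x\,dx\le2Y\sqrt D$, which is the first claim.

Next, a direct calculation gives
\begin{align*}
 \big(\tfrac12\phi v^2\big)_t+\ub'\phi v+x^2\phi v_x^2
 ={}&\big[x^2\phi vv_x+\tfrac13\phi^2v^2(2u+\ub)\big]_x\\
 &+\tfrac13(\phi^2)'(u^3-\ub^3).
\end{align*}
Integrate in $t$, and in $x$ against a cutoff that varies on $[\eps,2\eps]$
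and, if $R=\infty$, on $[\eps^{-1},\eps^{-1}+1]$. After a second integration
by parts, the term $x^2\phi vv_x$ contributes $o(1)$ on these intervals as
$\eps\to0$, because $v$ is bounded. If $R=1$, the bracket equals
$-\frac13(u^3-\ub^3)$ at $x=1$, because $J=0$ there. We conclude that
$Y^2$ is absolutely continuous and
\[
 \tfrac12(Y^2)'+D+\tfrac13v_0^2(2u_0+\ub)=-\tfrac13\int(u^3-\ub^3)\,d\varpi .
\]
Here $\varpi$ is the probability measure $-(\phi^2)'dx$ if $\theta=1$, and
the unit mass at $x=1$ if $\theta=0$.

In both cases $\int v^2d\varpi\le CD$. For $\theta=1$ this follows from
$-(\phi^2)'\le2\phi$. For $\theta=0$ it follows from
$v(1)=\int_0^1xv_x\,dx$. Since $u^3-\ub^3=3\ub^2v+v^2(u+2\ub)$, the
right-hand side above is at most $C\ub^2\sqrt D+C\|u_-\|_\infty D$. Finally,
$\|u_-\|_\infty\to0$ by \eqref{far} and the inequality $u\ge-x/\phi$. This
proves \eqref{energy}.
\end{proof}

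\begin{lem}\label{l:alt}
One of the following holds.
\begin{itemize}
\item[(A)] $\|w(t)\|_1=O(e^{-\gamma t})$ for every $\gamma<\frac14$.
\item[(B)] $\ub>0$ for all $t$, $\ub(t+1)/\ub(t)\to1$, and for large $t$,
\begin{equation}\label{B}
 Y(t)^2+\int_t^{t+1}(D+\ub v_0^2)\,ds\le C\ub(t)^4 .
\end{equation}
\end{itemize}
\end{lem}

\begin{proof}
Let $\Gamma=\kappa\ub^2-6Y^2$. By \eqref{ubar},
$(\kappa\ub^2)'\ge-4\ub^3-4\ub v_0^2$. By \eqref{energy} with
$\delta=\frac12$,
\begin{equation}\label{Yineq}
 (Y^2)'\le-\tfrac14Y^2-\tfrac23\ub v_0^2+C\ub^4 .
\end{equation}
The terms containing $v_0$ cancel in $\Gamma'$. Since $\ub\to0$, there is a
time $t_0$ after which
\begin{equation}\label{cone}
 \Gamma'\ge-5\ub^3+\tfrac32Y^2\ge-5\kappa^{-1}\ub\,\Gamma .
\end{equation}

Suppose $\Gamma\le0$ for all $t\ge t_0$. Then $\ub\le CY$, so
$\ub^4\le C\ub^2Y^2$. Now \eqref{energy} with small $\delta$ gives
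$Y=O(e^{-\gamma t})$ for every $\gamma<\frac14$. As
$\|w\|_1\le\kappa\ub+\sqrt\kappa\,Y$, case (A) holds.

Otherwise \eqref{cone} shows that $\Gamma>0$ from some time on. Then
$\ub>0$ and $Y\to0$. Since $\ub^4\le C(\Gamma^2+Y^4)$, \eqref{Yineq} and
\eqref{cone} give
\[
 (Y^2/\Gamma^2)'\le\big(-\tfrac14+o(1)\big)Y^2/\Gamma^2+C .
\]
Hence $Y\le C\Gamma\le C\ub^2$, and $\Gamma\sim\kappa\ub^2$. By
\eqref{cone} and the monotonicity of $\ub$, we get $\ub(t+1)/\ub(t)\to1$.
Integrating \eqref{energy} over $[t,t+1]$ completes the proof of \eqref{B}.
\end{proof}

\subsection{The universal expansion}
We show that (B) implies part (iii) of Theorem~\ref{t:main}. All
statements are for large $t$.

\step{1}{The mean}
By \eqref{ubar},
\begin{equation}\label{inv}
 (\kappa/\ub)'=(1+v_0/\ub)^2 .
\end{equation}
By \eqref{B}, $\int_t^{t+1}(v_0/\ub)^2ds\le C\ub(t)$. So $\kappa/\ub$
increases by $1+O(\ub^{1/2})$ over $[t,t+1]$. Summing first gives
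$\ub\sim\kappa/t$, and then
\begin{equation}\label{mean}
 \ub=\frac\kappa t+O(t^{-3/2}),\qquad
 \ub(t+1)-\ub(t)=-\frac\kappa{t^2}+O(t^{-5/2}).
\end{equation}

\step{2}{Away from the origin}
Let $\Phi=\int_x^R\phi$, so that $L\Phi=0$. Fix $t$, and for $s\in[t-1,t]$
put $Z(x,s)=M(x,s)-\ub(t)\Phi(x)$. By \eqref{B} and \eqref{mean},
$|Z|\le Ct^{-2}$. Moreover $Z$ solves $Z_s=\mathcal L_{b+w}Z-\ub(t)w\phi$.
By \eqref{far}, $|w|\le C/t$ for $x\ge x_0/2$. Since
$Z_x(x,t)=-\phi v$, Lemma~\ref{l:smooth} gives, for each $x_0>0$,
\begin{equation}\label{vfar}
 |v|\le Ct^{-2}\qquad\text{for }x\ge x_0 .
\end{equation}

\step{3}{A first bound near the origin}
By \eqref{B}, there is $s\in[t-1,t]$ at which $D\le Ct^{-4}$ and
$|v_0|\le Ct^{-3/2}$. At this time, \eqref{vfar} and the Cauchy-Schwarz
inequality give $|v|\le Ct^{-2}x^{-1/2}$ on $(0,\frac12]$. So
$|v|\le Ct^{-4/3}$ for $x\ge x_1:=t^{-4/3}$. For $x\le x_1$,
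Lemma~\ref{l:ol} gives $v_0-Cx_1\le v(x)\le v(x_1)+Cx_1$. Hence
$|v(\cdot,s)|\le Ct^{-4/3}$.

On $(0,\frac12]\times[s,t]$ the function $z(x,\tau)=u(x,\tau)-\ub(t)$
satisfies $|z_\tau-\Ld z|\le C(t^{-2}+|z|)$, by \eqref{ueq}. Comparing
$\pm z$ with $Kt^{-4/3}e^{K(\tau-s)}$ by Lemma~\ref{l:max}, for a large
constant $K$, we obtain
\begin{equation}\label{v43}
 \|v(t)\|_\infty\le Ct^{-4/3}.
\end{equation}

\step{4}{The boundary layer}
Let $\tilde u(t)=\int_t^{t+1}\ub\,ds$. This is a $C^1$ function, with
$\tilde u-\ub=O(t^{-2})$ and with derivative given by \eqref{mean}. On
$(0,\frac12]$ put
\[
 r=x+\frac\kappa t,\qquad p=\Big(1-\frac xr\Big)^{1/2}=\Big(\frac\kappa{tr}\Big)^{1/2},
 \qquad z=\frac{t^2}\kappa(u-\tilde u)+\log r .
\]
Note that $t^{-1/3}\le Cr^{1/3}$ and $|r_t|\le r/t$. By \eqref{mean} and
\eqref{v43}, the drift in \eqref{ueq} satisfies $d/r=2+O(r^{1/3})$, and
\[
 z_t-\Ld z=1+\frac{x^2}{r^2}-\frac dr+O(r^{1/3})=O(p+r^{1/3}).
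\]
On the other hand,
\[
 -\Ld p=p\Big(\frac d{2r}-\frac{3x^2}{4r^2}\Big),\qquad
 \Ld r^{1/3}=r^{1/3}\Big(\frac d{3r}-\frac{2x^2}{9r^2}\Big),
\]
and the logarithmic time derivatives of $p$ and $r$ are $O(1/t)$. So for
small $x_0$ the function $\bar z=2+p-r^{1/3}\ge1$ satisfies
$\bar z_t-\Ld\bar z\ge\frac15(p+r^{1/3})$ on $(0,x_0]$. By \eqref{vfar}, $z$
is bounded at $x=x_0$. Lemma~\ref{l:max} gives $|z|\le C\bar z\le C$. That
is,
\[
 v=\kappa t^{-2}\big(\log(1/r)+O(1)\big)\qquad\text{on }(0,x_0].
\]

In particular $\|v\|_\infty=O(t^{-2}\log t)$ and
$v_0/\ub=t^{-1}\log t+O(t^{-1})$. Inserting this in \eqref{inv} and
integrating, we find $\kappa/\ub=t+\log^2t+O(\log t)$. Since $u=\ub+v$, part
(iii) follows. \qed

\section{Critical solutions}\label{s:crit}

We now show that case (A) of Lemma~\ref{l:alt} implies part (ii) of
Theorem~\ref{t:main}. The three regimes are mutually exclusive, so this will
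complete the proof of that theorem. Put
\[
 \alpha=\sqrt2-1,\qquad \nu=\alpha^2=3-2\sqrt2,\qquad \xi=e^{-\nu t}.
\]
We need the relations
\begin{equation}\label{num}
 \nu(1+\alpha)=\alpha(1-\alpha)=3\sqrt2-4<\tfrac14<\tfrac32\nu .
\end{equation}
Both inequalities amount to $12\sqrt2<17$, that is, $288<289$. By (A) and
\eqref{far}, for each $x_0>0$,
\begin{equation}\label{cfar}
 \|w\|_1+\sup_{x\ge x_0}|u|\le C\xi^{1+\alpha}.
\end{equation}

\step{1}{A self-similar upper barrier}
With $K\ge2$, put
\[
 U=K\xi^{1+\alpha}(x+\xi)^{-\alpha}e^{-x},\qquad \sigma=\frac x{x+\xi}.
\]
Let $d$ be the drift in \eqref{ueq}. Then
\begin{align*}
 \frac{U_t-\Ld U}U={}&-\nu(1+\alpha\sigma)-\alpha(1+\alpha)\sigma^2-2\alpha\sigma x-x^2
 +d\Big(\frac\alpha{x+\xi}+1\Big).
\end{align*}
Wherever $u>U$ we have $d\ge2x-b+2\phi U$. Choose $x_0$ so small that
$2\phi e^{-x}\ge1$ and $(2-2\alpha)x\ge x^2+b(1+\alpha/x)$ on $(0,x_0]$.
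Using \eqref{num}, we find that at such points
\[
 \frac{U_t-\Ld U}U\ge(1-\sigma)\big(\alpha(1+\alpha)\sigma-\nu\big)
 +\alpha K(1-\sigma)^{1+\alpha}.
\]
For $\sigma\ge\frac12$ both terms are nonnegative. For $\sigma\le\frac12$
their sum is at least $-\nu+\alpha K/4>0$. Since $\phi'\le0$, we have
$u_t\le\Ld u$. So for large $K$, \eqref{cfar} and Lemma~\ref{l:max} give
$u\le U$. Consequently, for large $t$,
\begin{equation}\label{c1}
 -x\le w\le C\xi^{1+\alpha}(x+\xi)^{-\alpha}\ \text{ on }(0,x_0],\qquad 0\le M(0,t)\le C\xi^2 .
\end{equation}

\step{2}{The uniform bound}
Integrating \eqref{c1} from $0$ gives $M\ge-C\xi^{1+\alpha}x^{1-\alpha}$ on
$(0,x_0]$, and $|M|\le C\xi^2$ on $[\xi,2\xi]$. The function
$\bar M=\xi^{1+\alpha}x^{1-\alpha}e^{-x}$ satisfies
\[
 (\bar M_t-L\bar M)/\bar M=2(1-\alpha)x+O(x^2)\ge0
\]
on $(0,x_0]$, after reducing $x_0$ if necessary. Since $M_t\le LM$, the
maximum principle on the region $\xi\le x\le x_0$ gives $M\le C\bar M$
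there. So $|M|\le C\xi^{1+\alpha}x^{1-\alpha}$ in this region, where also
$|b+w|\le Cx$. By \eqref{grad},
$|w|\le C\xi^{1+\alpha}x^{-\alpha}\le C\xi$ for $3\xi\le x\le x_0/2$. With
\eqref{c1} and \eqref{cfar}, this proves
\begin{equation}\label{c2}
 |w|\le C\xi\phi\qquad\text{on }(0,R),
\end{equation}
which contains the $L^\infty$ bound of part (ii).

\step{3}{Duhamel's formula}
Let $T(t)=e^{-t(H_0-1/4)}$ and $\omega(y)=1+\max\{-y,0\}$, and put
$\|f\|_*=\|f\|_\infty+\int\omega|f|\,dy$. We need the following linear
estimate, which is proved in the Appendix.

\begin{lem}\label{l:kernel}
If $\|f\|_*<\infty$, then $|T(t)f|\le C(1+t)^{-3/2}\omega\|f\|_*$, and
$t^{3/2}T(t)f\to(4\pi)^{-1/2}\ip{f,\psi_0}\psi_0$ pointwise as $t\to\infty$.
\end{lem}

Define $F$ by \eqref{F} with $\beta=\nu$. By Step 2,
$|g|\le C\xi^2\phi^2\mathbf 1_{x\ge\xi}$. Since $\rho=\sqrt{x\phi}$, we get
$\|g/\rho\|_*\le Ct\xi^{3/2}$. By \eqref{num} it follows that
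$e^{t/4}\|g/\rho\|_*\le Ce^{-\delta t}$ for some $\delta>0$. For any large
$t_0$,
\[
 e^{t/4}F(t)=T(t-t_0)e^{t_0/4}F(t_0)+\int_{t_0}^tT(t-s)\,e^{s/4}(g/\rho)(s)\,ds .
\]
Use Lemma~\ref{l:kernel}, the inequality $t\le(1+t-s)(1+s)$, and dominated
convergence. We find that $t^{3/2}e^{t/4}F$ is bounded by $C\omega$ and
tends pointwise to $a\psi_0$, where
\[
 \sqrt{4\pi}\,a=e^{t_0/4}\ip{F(t_0),\psi_0}+\int_{t_0}^\infty e^{s/4}\ip{g/\rho,\psi_0}\,ds .
\]
Since $t_0$ is arbitrary, we also obtain
\begin{equation}\label{a2}
 e^{t/4}\ip{F,\psi_0}=\sqrt{4\pi}\,a+O(e^{-\delta t}).
\end{equation}

\step{4}{Convergence in $L^1$}
Let $W=t^{3/2}e^{t/4}w$. By Step 3 and \eqref{std}, $W\to-a\Psi_0'$ locally
uniformly. By \eqref{grad}, $|W|\le Cx^{-1/2}\log(1/x)$ for
$6\xi\le x\le\frac14$. By Lemma~\ref{l:smooth}, $|W|\le C\phi$ for
$x\ge\frac14$. By \eqref{c2},
$\int_0^{6\xi}|W|\,dx\le Ct^{3/2}e^{t/4}\xi^2\to0$. Dominated convergence
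finishes the proof. \qed

\section{Optimality and the uniform rate}\label{s:opt}

\subsection{Proof of Theorem~\ref{t:opt}}

\begin{lem}\label{l:low}
Let $B$ be smooth on a compact interval $I$, and let $\Lambda$ be the
principal Dirichlet eigenvalue of $-\partial_z^2-B\partial_z$ on $I$.
Suppose $Z>0$ solves $Z_t=Z_{zz}+(B+e)Z_z$ on $I\times[t_0,\infty)$, where
$e(z,t)\to0$ uniformly as $t\to\infty$. Then for each $\Lambda'>\Lambda$ we
have $Z\ge ce^{-\Lambda't}$ on the middle half of $I$.
\end{lem}

\begin{proof}
Let $h>0$ be the eigenfunction and put $k=h^{1+\eta}$, with $\eta>0$ so
small that $(1+\eta)\Lambda<\Lambda'$. Then
\[
 k''+(B+e)k'=(1+\eta)h^{\eta-1}\big(\eta h'^2+ehh'-\Lambda h^2\big)
 \ge-(1+\eta)\Big(\Lambda+\frac{e^2}{4\eta}\Big)k .
\]
So $ce^{-\Lambda't}k$ is a subsolution for large $t$, and it vanishes at the
ends of $I$.
\end{proof}

Let $\nin$ be as in Theorem~\ref{t:opt}. By \eqref{mcomp},
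$M=\int_x^R(n-n_\mu)\ge0$ for all $t$, so $N[n(t)]\ge N[n_\mu]=N[\nin]$.
Hence $M(0,t)=0$, no photons are lost, and $n\to n_\mu$. If $\mu=0$, the
solution cannot be supercritical, so it is critical. By the strong maximum
principle, $M>0$ for $0<x<R$ and $t>0$.

It follows that $F\ge0$ and $a\ge0$. If $a=0$, then \eqref{a1} or
\eqref{a2} gives $\ip{F,\psi_\mu}=O(e^{-(\lambda_\mu+\delta)t})$. Choose a
compact interval $I\subset(-\infty,\log R)$ on which the principal Dirichlet
eigenvalue of $H_\mu$, and hence of $-L$, is less than
$\lambda_\mu+\delta/2$. Apply Lemma~\ref{l:low} to $M$ in the variable $y$,
with $e=w/x$. It gives $\ip{F,\psi_\mu}\ge ce^{-(\lambda_\mu+\delta/2)t}$, a
contradiction. So $a>0$.

Finally let $\mu=0$, and suppose $\|w\|_\infty=O(e^{-\nu't})$ with
$\nu'>\nu$. Fix $\beta$ with $\nu<\beta<\min\{\nu',1\}$, so that
$(1+\beta)^2/4<2\beta$. The function $Z(z,t)=M(e^{z-\beta t},t)$ solves
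\[
 Z_t=Z_{zz}+(q-3-\beta+w/x)Z_z,
\]
and the drift tends to $-1-\beta$ uniformly for bounded $z$. On a long
interval $I$ we have $\Lambda=(1+\beta)^2/4+\pi^2/|I|^2<2\beta$. But
$M\le x\|w\|_\infty$, so $Z\le Ce^{-2\beta t}$ on $I$. This contradicts
Lemma~\ref{l:low}. \qed

\subsection{Proof of Theorem~\ref{t:unif}}

\begin{lem}\label{l:below}
There are absolute constants $C,\gamma>0$ such that
$\|n(t)-n_\mu\|_1\le Ce^{-\gamma t}$ for every nonzero solution with
$\nin\le n_0$.
\end{lem}

\begin{proof}
Here $n\le n_0\le x$, so no photons are lost and
$|M|\le C\min\{x^2,1\}$. The drift $d=b+w$ in \eqref{Meq} lies between
$\theta x^2-2x$ and $\theta x^2-2x+2n_0\le\theta x^3$, and also
$d\le\theta x^2$. We construct $h\asymp\min\{\sqrt x,1\}$ such that
$\Ld h\le-\gamma h$ for all such drifts.

For the model, take $h=\sqrt x$. For $\theta=1$, choose a smooth $h_0>0$
that equals $\sqrt x$ near $0$, equals $1+1/x$ for large $x$, and has just
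one critical point, a nondegenerate maximum. Then $\Ld h_0\le-ch_0$ near
$0$, near infinity, and near the maximum. For large $A$, therefore,
$\Ld h_0-Ax^2h_0'^2\le-ch_0$ everywhere. The function $h=1-e^{-Ah_0}$ has
the required properties.

Lemma~\ref{l:max} gives $|M|\le Che^{-\gamma t}$. For $t\ge2$, \eqref{grad}
yields $|w|\le Cx^{-1/2}e^{-\gamma t}$ on $(0,\frac14]$, and
Lemma~\ref{l:smooth} yields $|w|\le C\phi e^{-\gamma t}$ on $[\frac14,R)$.
For $t\le2$ the claim is trivial.
\end{proof}

Now consider any nonzero solution. By Lemma~\ref{l:reg},
$n(1)\le n_0+K\phi$, where $K$ depends only on an upper bound for $N[\nin]$,
and $K=3$ serves for the model. The single solution that starts from
$n_0+K\phi$ stays above $n_0$, so it converges to $n_0$, with error $O(1/t)$
by Theorem~\ref{t:main}. By (P2), $\|(n(t)-n_0)_+\|_1\le C_K/t$ for $t\ge1$.

Given $t\ge2$, let $\tilde n$ be the solution that equals
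$\min\{n(t/2),n_0\}$ at time $t/2$, and let $n_{\tilde\mu}$ be its limit. By
(P2), both $\|n(t)-\tilde n(t)\|_1$ and $\|n_\mu-n_{\tilde\mu}\|_1$ are at
most $2C_K/t$. By Lemma~\ref{l:below},
$\|\tilde n(t)-n_{\tilde\mu}\|_1\le Ce^{-\gamma t/2}$. This proves the
theorem, the range $1\le t\le2$ being trivial. \qed

\section{The basin of the maximal equilibrium}\label{s:basin}

We prove the four parts of Theorem~\ref{t:basin} in order.

\subsection{Convexity}
Let $\bar n$ be a convex combination of two solutions, and let $n$ be the
solution with the same initial value as $\bar n$. The square is convex, so
$\bar m=\int_x^R\bar n$ is a subsolution of \eqref{meq}. Then $Z=\bar m-m$
satisfies $Z_t\le\Ld Z$ with $d=\theta x^2-2x+\bar n+n$, and
Lemma~\ref{l:max} gives $\bar m\le m$. Letting $x\to0$ and $t\to\infty$, we
see that $N_\infty$ is concave. It is continuous by (P2), and $\mathcal B$
is the set where it attains its maximum $N[n_0]$. So $\mathcal B$ is closed
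and convex. Finally, \eqref{mcomp} applied to the pair $n_0,n$ gives
\[
 N[n_0]-N[n(t)]\le\sup_x\int_x^R(n_0-\nin),
\]
and \eqref{loss} follows on letting $t\to\infty$.

\subsection{The threshold}

\begin{lem}\label{l:order}
If $n$ and $\tilde n$ are critical and $\nin\ge\tilde n^{\rm in}$, then
$\nin=\tilde n^{\rm in}$.
\end{lem}

\begin{proof}
Suppose not. The difference $z=n-\tilde n\ge0$ solves
$z_t=(x^2z_x+dz)_x$ with $d=b+w+\tilde w$. By the strong maximum principle,
$z>0$ for $t>0$. We show that $\int z\,dx$ cannot tend to zero.

Let $h\ge0$ be smooth, equal to $x^{-1/2}$ on $(0,\frac14]$ and to zero for
$x\ge\frac12$. Put $\zeta=e^{-\nu t/4}$ and $\eta=(1-\zeta h)_+^3$. For
large $t$, the function $\eta$ vanishes for $x\le\zeta^2$ and equals $1$ for
$x\ge\frac12$. Hence
\[
 \frac d{dt}\int\eta z\,dx=\int(\mathcal A\eta)z\,dx,\qquad
 \mathcal A=\partial_t+x^2\partial_x^2+(2x-d)\partial_x .
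\]
For $\zeta^2\le x\le\frac14$ and large $t$, \eqref{c2} gives
$d\le x^3+Ce^{-\nu t}\le x/2$. Therefore
\[
 \mathcal A(\zeta h)=\zeta h\Big(-\frac\nu4-\frac14+\frac d{2x}\Big)\le0,
\]
and $\mathcal A\eta\ge0$ there by convexity of the cube. For $x\ge\frac14$
we have $|\mathcal A\eta|\le C\zeta$ and $\eta\ge\frac12$. So
$\mathcal A\eta\ge-C\zeta\eta$ everywhere. Since $\zeta$ is integrable in
time, $\int\eta z\,dx$ stays bounded away from zero. This is impossible,
since both solutions converge to $n_0$.
\end{proof}

Let $\nin$ be critical. A different datum above it lies in $\mathcal B$ by
(P2), and is not critical by Lemma~\ref{l:order}. So it is supercritical. A
different datum below it is not critical either. It is not supercritical,
because $N[\tilde n(t)]-N[n_0]\le N[n(t)]-N[n_0]$ and the right-hand side
decays exponentially. This proves (ii).

\subsection{Interior and boundary}
If $\nin$ is critical, then $(1-\delta)\nin\notin\mathcal B$ for
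$0<\delta<1$ by (ii). So $\nin$ lies on the boundary of $\mathcal B$.

If $\nin$ is supercritical, then $n(t_1)\ge n_0+\eps\phi$ for some $t_1\ge2$
and $\eps>0$. Let $\tilde n^{\rm in}\in L^1_+$ with
$\delta=\|\tilde n^{\rm in}-\nin\|_1\le1$. Lemmas~\ref{l:smooth}
and~\ref{l:reg} give $|\tilde n(t_1)-n(t_1)|\le C\delta\phi$ for
$x\ge\frac12$, with $C$ independent of $\tilde n$. Together with (P2), this
yields $|\tilde m-m|\le C\delta\int_x^R\phi$ at time $t_1$, for all $x$. For
small $\delta$ it follows that $\int_x^R(\tilde n(t_1)-n_0)\ge0$ for all
$x$. By \eqref{mcomp}, $\tilde n^{\rm in}\in\mathcal B$. So $\nin$ is an
interior point. Every element of the closed set $\mathcal B$ is critical or
supercritical, so (iii) follows.

\subsection{The criterion}
Under the hypothesis of (iv), \eqref{mcomp} gives $N[n(t)]\ge N[n_0]$, so
$\nin\in\mathcal B$. If $N[\nin]=N[n_0]$, then no photons are lost and
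$\nin$ is critical. If $N[\nin]>N[n_0]$, then by continuity
$\int_x^R(\nin-n_0)\ge\eps(x_1-x)_+$ for some $\eps,x_1>0$. The datum
$\tilde n^{\rm in}=n_0+\eps\mathbf 1_{(0,x_1)}$ is supercritical by (ii),
because $n_0$ is critical. By \eqref{mcomp},
\[
 N[n(t)]-N[n_0]\ge N[\tilde n(t)]-N[n_0]\sim\kappa^2/t .
\]
So $\nin$ is supercritical. \qed

\appendix
\section{Decay of the linear semigroup}

We prove Lemma~\ref{l:kernel}. Let $K(t,y,y')\ge0$ be the kernel of $T(t)$.
By \eqref{V}, $\int K\,dy'\le1$, which handles $t\le1$. By dominated
convergence, it suffices to show that
\begin{equation}\label{K}
 K\le Ct^{-3/2}\omega(y)\omega(y'),\qquad
 t^{3/2}K\to(4\pi)^{-1/2}\psi_0(y)\psi_0(y').
\end{equation}
For the model both follow from the formula
\[
 K=(4\pi t)^{-1/2}\big(e^{-(y-y')^2/4t}-e^{-(y+y')^2/4t}\big).
\]
So let $\theta=1$ and $U=V_0-\frac14$. Then $e^{2y}/12\le U\le e^{2y}/4$.

\step{1}{The resolvent}
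For $k\ge0$ consider the equation $f''=(U+k^2)f$. Let $e_k$ be the solution
with $e^{-ky}e_k\to1$ as $y\to-\infty$. It satisfies the Volterra equation
\[
 e^{-ky}e_k(y)=1+\int_{-\infty}^y\frac{1-e^{-2k(y-z)}}{2k}\,U(z)e^{-kz}e_k(z)\,dz,
\]
where the fraction means $y-z$ if $k=0$. So $e^{-ky}e_k$ is nondecreasing,
and it tends to $e_0$ as $k\to0$, uniformly on left half-lines. Let $f_k$
be a positive solution that vanishes at $+\infty$. It is convex and
decreasing. Because $U$ decays exponentially at $-\infty$, the derivative
$f_0'$ has a finite nonzero limit there, and we may take $f_0=\psi_0$. Then
$e_0'f_0-e_0f_0'=1$.

Put $\ell_k=e_k'/e_k\ge0$ and $r_k=-f_k'/f_k>0$. The Green function
$G_k=\int_0^\infty e^{-k^2t}K\,dt$ is given by
\begin{equation}\label{G}
 G_k(y,y')=\frac1{\ell_k(y)+r_k(y)}\exp\Big(-\int_y^{y'}r_k\Big),\qquad y\le y'.
\end{equation}
This holds for $k>0$, and for $k=0$ by monotone convergence and the limits
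below. In particular $G_0(y,y)=e_0\psi_0$.

Since $U\ge1$ for $y\ge2$, we have $r_0\ge1$ there. With the convexity of
$\psi_0$, this gives $r_0\ge c/\omega$ and
$\int_y^\infty\psi_0\le C\omega(y)\psi_0(y)$ for all $y$. Hence
$G_0(y,y)\le C\omega$. The Wronskian identities give
\begin{align*}
 0\le\ell_k-\ell_0&=k^2\int_{-\infty}^y\frac{e_0(z)e_k(z)}{e_0(y)e_k(y)}\,dz\le k,\\
 0\le r_k-r_0&=k^2\int_y^\infty\frac{f_0(z)f_k(z)}{f_0(y)f_k(y)}\,dz\le Ck^2\omega .
\end{align*}
The first formula also shows that $(\ell_k-\ell_0)/k\to e_0(y)^{-2}$ as
$k\to0$. From \eqref{G} we conclude that
\begin{equation}\label{GG}
 (G_0-G_k)(y,y)\le Ck\,\omega(y)^2,\qquad
 \lim_{k\to0}\frac{(G_0-G_k)(y,y')}k=\psi_0(y)\psi_0(y').
\end{equation}
For the inequality, use $G_0-G_k\le CG_0^2(k+k^2\omega)$ when
$k\omega\le1$, and $G_0-G_k\le G_0$ otherwise.

\step{2}{Return to the kernel}
By the semigroup property, each of
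\begin{equation}\label{diag}
 K(t,y,y),\qquad K(t,y,y)+2K(t,y,y')+K(t,y',y')
\end{equation}
is the squared $L^2$ norm of a solution at time $t/2$. Both are therefore
nonincreasing in $t$. Also $K(t,y,y')^2\le K(t,y,y)K(t,y',y')$. Taking
$k=t^{-1/2}$, we get
\[
 (G_0-G_k)(y,y)\ge\int_{t/2}^t(1-e^{-s/t})K(s,y,y)\,ds\ge ctK(t,y,y).
\]
With \eqref{GG}, this proves the bound in \eqref{K}.

For the limit we use Karamata's Tauberian theorem and the monotone density
theorem \cite[\S XIII.5]{Fe}, in the following form. If $h\ge0$ is
nonincreasing and integrable, and
$\int_0^\infty(1-e^{-k^2t})h(t)\,dt\sim Ak$ as $k\to0$ with $A>0$, then
$h(t)\sim A(4\pi)^{-1/2}t^{-3/2}$. By \eqref{GG} this applies to the two
functions in \eqref{diag}, with $A=\psi_0(y)^2$ and
$A=(\psi_0(y)+\psi_0(y'))^2$ respectively. Subtracting the diagonal terms
gives the limit in \eqref{K}. \qed

\end{document}
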